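\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\counterwithout{subsection}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modcat}{mod}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ftors}{ff-tors}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\inv}{^{-1}}
\newcommand{\Se}{\mathbb S}
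\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\pr}{\mathsf p}

\begin{document}

\title{Reversing cuts and derived equivalence of lattices of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goguet showed that a 1-APR tilt changes the poset of torsion classes by a flip-flop.
We extend this theorem to reflections at a local corner of a triangular matrix algebra.
We then allow both corners to be arbitrary: for a $\tau$-tilting finite algebra, reversing a
relation-free cut of rank one, such as a bridge of the quiver, preserves $\tau$-tilting finiteness
and the derived equivalence class of the lattice of torsion classes.
The main tool is a way of modifying a fibred poset by the Serre functors of its fibres.
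It also shows that all alt $\nu$-Tamari lattices with the same $\nu$ are derived equivalent.
This proves Chapoton's conjecture on Tamari lattices and lattices of Dyck paths,
and we obtain its analogue in types $B$ and $C$ as well.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The torsion classes of a finite dimensional algebra $\Lambda$ form a complete lattice
$\tors\Lambda$, see \cite{DIRRT}. When this lattice is finite, $\Lambda$ is called
\emph{$\tau$-tilting finite}, and one can ask which operations on $\Lambda$ preserve the derived
category of the incidence algebra of $\tors\Lambda$.

The first answer is due to Ladkani. He introduced the flip-flop of posets, proved that it induces
derived equivalences \cite{Lad1}, and showed that reflecting a quiver acts by a flip-flop on the
poset $\ftors$ of functorially finite torsion classes \cite{Lad2}. Goguet \cite{Gog} proved that
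any 1-APR tilt acts by a flip-flop on both $\tors\Lambda$ and $\ftors\Lambda$. To our knowledge
this is the most general result available. In terms of quivers, it reverses the arrows at one sink
or source, provided that they occur in no relation.

The purpose of this paper is to replace this single vertex by a whole algebra. We consider a
triangular matrix algebra
\[\Lambda=\begin{pmatrix}A&M\\0&B\end{pmatrix}.\]
A 1-APR tilt is the case where $B$ is a division algebra and $M\neq0$ is projective over $A$
(Remark~\ref{rem:APR}). We first show that the flip-flop persists when $B$ is local.

\begin{introthm}\label{A}
Assume that $B$ is local and that $M$ is projective as a left $A$-module. Set
$M^\vee=\Hom_A(M,A)$ and $\Gamma=\left(\begin{smallmatrix}A&0\\M^\vee&B\end{smallmatrix}\right)$.
Then $\tors\Lambda$ and $\tors\Gamma$ are related by a flip-flop, which restricts to a flip-flop
between $\ftors\Lambda$ and $\ftors\Gamma$.
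\end{introthm}

This contains Theorems 1 and 2 of \cite{Gog}, and the proof takes place in module categories.
Reflections at local corners were studied for other purposes in \cite{Li,GLS}.

In our main result neither corner is local. We say that $M$ is a \emph{cut of rank one} if
$M=U\otimes_kV$, where $U$ is a projective left $A$-module and $V$ is a projective right
$B$-module. With $U^\vee=\Hom_A(U,A)$ and $V^\vee=\Hom_B(V,B)$, the algebra obtained by
\emph{reversing the cut} is
\[\Lambda'=\begin{pmatrix}A&0\\V^\vee\otimes_kU^\vee&B\end{pmatrix}.\]
For a quiver with relations, this means the following. The vertices are split into two parts.
The arrows between the parts all point the same way and occur in no relation, and the matrix
counting them has rank one. We obtain $\Lambda'$ by reversing these arrows. The rank condition
holds, for instance, if the arrows share a source or a target, and in particular for a bridge.

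\begin{introthm}\label{B}
Let $\Lambda'$ be obtained from $\Lambda$ by reversing a cut of rank one. Then $\Lambda$ is
$\tau$-tilting finite if and only if $\Lambda'$ is. In this case $\tors\Lambda$ and
$\tors\Lambda'$ are derived equivalent. In particular, they have the same number of elements.
\end{introthm}

The theorem holds over any field. It applies to algebras which admit no APR tilt or cotilt at all,
such as two oriented cycles with radical square zero joined by an arrow.

Let us outline the proof. Finiteness forces one side of the cut to be \emph{thin}, which roughly
means that it can only impose a flag on the vector space crossing the cut. Both lattices are then
assembled from the same family of chains, by two different functors from chains to posets. We
compare these functors using Serre duality. The point is that the cofaces and codegeneracies
between two consecutive chains are iterated adjoints of each other, so an equivalence compatible
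with one of them is compatible with all of them.

The comparison passes through a third poset. For the quiver $A_2$, this poset is the lattice of
Dyck paths of semilength~3. This leads to an application. Chapoton conjectured that the Tamari
lattice is derived equivalent to the lattice of Dyck paths, and more generally that a Cambrian
lattice is derived equivalent to the lattice of order ideals of the root poset, see
\cite{Cha1,Cha2}. The alt $\nu$-Tamari lattices of Ceballos and Chenevi\`ere interpolate between
the $\nu$-Tamari and $\nu$-Dyck lattices. For fixed $\nu$, they are known to have the same numbers
of linear intervals \cite{CC} and the same rowmotion orbit structure \cite{ABC}.

\begin{introthm}\label{C}
For every lattice path $\nu$, all alt $\nu$-Tamari lattices are derived equivalent. Every Cambrian
lattice of type $A$, $B$ or $C$ is derived equivalent to the lattice of order ideals of the
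corresponding root poset.
\end{introthm}

The fractionally Calabi--Yau property has been established separately on the two sides: for Tamari
and Cambrian lattices in \cite{Rog,Kle}, and for rational Dyck lattices in \cite{Pan}.
Theorem~\ref{C} transfers the latter result to rational Tamari lattices.

Two natural statements remain open here. We expect Theorem~\ref{B} to hold for cuts of any rank,
but we do not prove this. We also do not treat Chapoton's conjecture in the other types. On the
other hand, the analogue of Theorem~\ref{B} for quiver mutation at an arbitrary vertex is false
(Remark~\ref{rem:mutation}).

The paper is organised as follows. Sections 1 and 2 contain preliminaries, and section 3 proves
Theorem~\ref{A}. Sections 4 and 5 construct derived equivalences between posets built from chains.
Sections 6 to 8 prove Theorem~\ref{B}, and sections 9 and 10 prove Theorem~\ref{C}.

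\section*{Conventions}

Algebras, modules and bimodules are finite dimensional over a field $k$, and $D=\Hom_k(-,k)$.
Modules are right modules unless stated otherwise. Incidence algebras are taken over a second,
arbitrary field $\K$. We write $P\sim Q$ when the finite posets $P$ and $Q$ have derived equivalent
incidence algebras. This implies $P\op\sim Q\op$.

Maps of posets are order-preserving and are compared pointwise. We write $f\dashv g$ when
$f(x)\le y\iff x\le g(y)$. A \emph{chain} is a non-empty finite totally ordered set, and we identify
it with $[r]=\{0<\dots<r\}$ when convenient. We write $a\star E\star b$ for the chain $E$ with $a$
new elements at the bottom and $b$ new elements at the top. This is functorial in $E$.

\section{Preliminaries}

\subsection{Torsion classes and intervals}

For a class $\cU$ of objects in an additive category $\cH$, let $\cU^\perp$ and ${}^\perp\cU$ be its
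orthogonals for $\Hom_\cH$. We denote by $\tors\cH$ the complete lattice of classes satisfying
$\cU={}^\perp(\cU^\perp)$. Meets are obtained by intersecting the classes $\cU$, and joins by
intersecting the classes $\cU^\perp$. For $\cH=\modcat\Lambda$ this is $\tors\Lambda$, and we write
$t_\cT N$ for the torsion submodule of $N$ with respect to $\cT$.

The \emph{heart} of an interval $[\cT_1,\cT_2]$ of $\tors\Lambda$ is $\cT_2\cap\cT_1^\perp$. The next
lemma is a form of the reduction theorems of \cite{Tat,AET}.

\begin{lemma}\label{lem:heart}
Let $\cH$ be the heart of $[\cT_1,\cT_2]$. Then $\cT\mapsto\cT\cap\cH$ is an isomorphism
$[\cT_1,\cT_2]\to\tors\cH$, and the right orthogonal of $\cT\cap\cH$ in $\cH$ is
$\cT^\perp\cap\cH$.
\end{lemma}

\begin{proof}
For $N\in\cH$, both $t_\cT N$ and $N/t_\cT N$ lie in $\cH$. So $\cT\cap\cH$ and $\cT^\perp\cap\cH$
are the orthogonals of each other. A module $N$ lies in $\cT$ if and only if
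$N/t_{\cT_1}N\in\cT\cap\cH$, so the map is an embedding of posets. Finally, $\cU\in\tors\cH$ is the
image of $\cT_2\cap{}^\perp(\cU^\perp\cap\cH)$.
\end{proof}

If $\mathcal S$ is a Serre subcategory of $\modcat\Lambda$, then
$(\cT\cap\mathcal S,\cT^\perp\cap\mathcal S)$ is a torsion pair in $\mathcal S$. Hence the
\emph{restriction} $\tors\Lambda\to\tors\mathcal S$ preserves meets and joins. Its fibre over $v$
is the interval $[v,{}^\perp(v^\perp\cap\mathcal S)]$.

Recall that a \emph{brick} is a module whose endomorphism ring is a division algebra. We use the
following known facts.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item \cite{Sma} A torsion class $\cT$ is functorially finite if and only if $\cT=\Fac N$ for some
module $N$, if and only if $\cT^\perp=\Sub N'$ for some module $N'$.
\item \cite{DIJ} The lattice $\tors\Lambda$ is finite if and only if $\Lambda$ has finitely many
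bricks up to isomorphism.
\item \cite[Section 3]{DIRRT} If $\cT_2$ covers $\cT_1$, then the heart of $[\cT_1,\cT_2]$ consists
of the iterated self-extensions of a single brick.
\end{enumerate}
\end{proposition}

\subsection{Flip-flop and derived categories of posets}

A map of posets $f:P\to Q$ defines two orders on $P\sqcup Q$ extending those of $P$ and $Q$. In the
first we add the relations $p<q$ for $f(p)\le q$. In the second we add the relations $q<p$ for
$q\le f(p)$. Following \cite{Lad1}, the two resulting posets are \emph{related by a flip-flop}.

For a finite poset $P$, let $\cD(P)$ be the bounded derived category of functors $P\to\modcat\K$.
It is the bounded homotopy category of sums of the projectives $\pr_x$, $x\in P$. The space
$\Hom(\pr_y,\pr_x)$ is $\K$ if $x\le y$, and zero otherwise.

All functors between such categories will be derived tensor products with bounded complexes of
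bimodules, and $\simeq$ denotes an isomorphism in the derived category of bimodules. Such a functor
$\alpha$ has adjoints $\alpha^L\dashv\alpha\dashv\alpha^R$ of the same kind. We denote the Serre
functor of each $\cD(P)$ by $\Se$. Serre duality gives $\alpha^{RR}\simeq\Se\alpha\Se\inv$.

A map $f:P\to Q$ induces a restriction functor $f^*$. Its left adjoint $f_!$ is given by
$f_!\pr_x=\pr_{f(x)}$. If $f\dashv g$, then $f_!\simeq g^*$, so that $g_!\dashv f_!$. Therefore
\begin{equation}\label{eq:serre}
f\dashv g\dashv h\quad\Longrightarrow\quad f_!\,\Se\simeq\Se\,h_!.
\end{equation}

A \emph{decomposition} of $\cD(R)$ is a pair $(\alpha,\beta)$ of fully faithful functors
$\alpha:\cD(P)\to\cD(R)$ and $\beta:\cD(Q)\to\cD(R)$ whose images generate $\cD(R)$ and which satisfy
$\Hom(\alpha-,\beta-)=0$. Its \emph{gluing functor} is $\beta^R\alpha$. The following facts on
semiorthogonal decompositions are standard \cite{BK,KL}.

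\begin{lemma}\label{lem:sod}\leavevmode
\begin{enumerate}
\item Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be decompositions of $\cD(R)$ and $\cD(R')$, with
the same $P$ and $Q$ and with isomorphic gluing functors. Then there is an equivalence
$\Xi:\cD(R)\to\cD(R')$ such that $\Xi\alpha\simeq\alpha'$ and $\Xi\beta\simeq\beta'$.
\item If $(\beta,\gamma)$ is a decomposition, then $(\Se\inv\gamma\Se[1],\beta)$ is a decomposition
with gluing functor $\beta^L\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The category $\cD(R)$, with its two embeddings, is the perfect derived category of the
triangular dg algebra formed by the incidence algebras of $P$ and $Q$ and the bimodule
$\mathbf R\Hom(\beta-,\alpha-)$. It depends only on the quasi-isomorphism class of this bimodule
\cite[Section 4]{KL}, which is the one defining $\beta^R\alpha$.

(2) The functor $\alpha=\Se\inv\gamma\Se$ is fully faithful, with right adjoint $\gamma^L$. The
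kernel of $\gamma^L$ is the image of $\beta$, so $(\alpha,\beta)$ is a decomposition. Composing the
triangle $\beta\beta^R\to\mathrm{id}\to\gamma\gamma^L$ with $\alpha$ gives a triangle
$\beta\beta^R\alpha\to\alpha\to\gamma$. We apply $\beta^L$, which kills $\alpha$, and obtain
$\beta^L\gamma\simeq\beta^R\alpha[1]$.
\end{proof}

\section{Flip-flop for a local corner}

\subsection{A common subcategory}

Let $\Lambda$ and $\Gamma$ be as in Theorem~\ref{A}, and consider the exact functor
$\Phi=-\otimes_AM\simeq\Hom_A(M^\vee,-)$. A $\Lambda$-module consists of an $A$-module $X$, a
$B$-module $Y$ and a morphism $\Phi X\to Y$. A $\Gamma$-module consists of $X$, $Y$ and a morphism
$Y\to\Phi X$.

Let $\cE$ be the category of pairs $(X,K)$, where $K$ is a submodule of $\Phi X$. Sending $(X,K)$ to
$\Phi X\to\Phi X/K$ identifies $\cE$ with the torsion class ${}^\perp(\modcat B)$ of
$\modcat\Lambda$. Sending it to $K\to\Phi X$ identifies $\cE$ with the torsion-free class
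$(\modcat B)^\perp$ of $\modcat\Gamma$.

\begin{theorem}
The posets $\tors\Lambda$ and $\tors\Gamma$ are related by the flip-flop along
\[f:\tors A\to\tors\cE,\qquad f(\cU)=\{(X,K)\mid X\in\cU\}.\]
It restricts to a flip-flop between $\ftors\Lambda$ and $\ftors\Gamma$.
\end{theorem}

\begin{proof}
Since $B$ is local, its only torsion classes are $0$ and $\modcat B$. Restriction to $\modcat B$
therefore gives
\begin{align*}
\tors\Lambda&=[0,\cE]\sqcup[\modcat B,\modcat\Lambda],\\
\tors\Gamma&=[0,\modcat A]\sqcup[\modcat B,\modcat\Gamma].
\end{align*}
The four hearts are $\cE$, $\modcat A$, $\modcat A$ and $\cE$. By Lemma~\ref{lem:heart}, both sets
are identified with $\tors A\sqcup\tors\cE$, with the correct order on each part.

Let $\cU\in\tors A$ and $y\in\tors\cE$, and compute $\cU^\perp$ in $\modcat A$ and $y^\perp$ in
$\cE$. Over $\Lambda$, the corresponding torsion classes are $\{(X,Y)\mid X\in\cU\}$ and $y$. So
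$f(\cU)$ is a torsion class, and $y<\cU$ if and only if $y\subseteq f(\cU)$. Over $\Gamma$, the
corresponding torsion-free classes are $\{(X,Y)\mid X\in\cU^\perp\}$ and $y^\perp$. The morphisms
$(t_\cU X,0)\to(X,K)$ show that
\[f(\cU)^\perp=\{(X,K)\mid X\in\cU^\perp\}.\]
So $\cU<y$ if and only if $y^\perp\subseteq f(\cU)^\perp$, that is, $f(\cU)\subseteq y$. This proves
the first claim.

For the second we use Proposition~\ref{prop:known}(1). The element $\cU$ has torsion-free class
$\cU^\perp$ over $\Lambda$ and torsion class $\cU$ over $\Gamma$. So over either algebra it is
functorially finite exactly when it is so over $A$. Moreover, if $\cU=\Fac X$, then
$f(\cU)=\Fac(X,0)$ in $\modcat\Lambda$, where $(X,0)\in\cE$.

It remains to show that $y$ is functorially finite over $\Lambda$ if and only if it is so over
$\Gamma$. Assume that its torsion-free class over $\Lambda$ is $\Sub N$, and set
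$N'=t_\cE N\in y^\perp$. Every object of $y^\perp$ has a morphism to a power of $N'$ which is
injective on the $A$-component. Such a morphism of $\cE$ is a monomorphism of $\Gamma$-modules.
Hence $y^\perp=\Sub N'$ in $\modcat\Gamma$. The converse is dual.
\end{proof}

\begin{remark}\label{rem:APR}
Let $\Lambda=P\oplus R$ be basic, with $P$ simple projective. Then $\Lambda$ is triangular with
$B=\End P$, and the cosyzygy of $P$ is the $A$-module $DM$. So $P$ has injective dimension 1 exactly
when $M$ is non-zero and projective over $A$. In that case $\tau\inv P$ is the object $(M^\vee,B)$
of $\cE$, where $B\to M^\vee\otimes_AM$ is the coevaluation, and $R=(A,0)$. Seen in $\modcat\Gamma$,
their sum is $\Gamma$. Thus $\Gamma\simeq\End_\Lambda(\tau\inv P\oplus R)$ is the 1-APR tilt.
\end{remark}

\section{Posets built from chains}

\subsection{Chain functors}

Let $\Delta_m$ be the category of chains with at most $m$ elements, where $1\le m\le\infty$.

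\begin{definition}
A \emph{chain functor} is a functor $\cX$ from $\Delta_m$ to posets such that $f\le g$ implies
$\cX(f)\le\cX(g)$. It is \emph{finite} if all its values are finite.

For finite chain functors, we write $\cX\approx\cX'$ if there are equivalences
$\Xi_E:\cD(\cX(E))\to\cD(\cX'(E))$ such that $\Xi_{E'}\cX(f)_!\simeq\cX'(f)_!\Xi_E$ for every
$f:E\to E'$. No compatibility between these isomorphisms is required.
\end{definition}

A chain functor preserves adjunctions, because $f\dashv g$ means $\mathrm{id}\le gf$ and
$fg\le\mathrm{id}$.

\begin{lemma}\label{lem:twist}
Let $\cX$ and $\cX'$ be finite chain functors which agree on objects. If for every $f$ there is a
map $g$ with $\cX(f)\dashv g\dashv\cX'(f)$, then $\cX\approx\cX'$. In particular,
$\cX(1\star-)\approx\cX(-\star1)$ for every finite chain functor $\cX$ on $\Delta_\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:serre} we can take $\Xi_E=\Se\inv$. For the last claim, let $f:[r]\to[s]$ and define
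$g:[s+1]\to[r+1]$ by $g(j)=\#\{i\mid f(i)<j\}$. Then $1\star f\dashv g\dashv f\star1$.
\end{proof}

Let $W$ be a finite poset and $C:W\to\Delta_m$ a functor, with transition maps
$C_{ww'}:C_w\to C_{w'}$. The \emph{Grothendieck construction} $\int_W\cX(C)$ is the set of pairs
$(w,x)$ with $x\in\cX(C_w)$, ordered by
\[(w,x)\le(w',x')\iff w\le w'\text{ and }\cX(C_{ww'})(x)\le x'.\]
We write $\int_WC$ when $\cX$ is the identity. If $W$ and the posets $\cX(C_w)$ have greatest
elements, then so does $\int_W\cX(C)$.

The next proposition is close to the gluing results of Ladkani \cite{Lad3} and Asashiba \cite{Asa}.
We give a direct proof, in which a greatest element replaces coherence conditions.

\begin{proposition}\label{prop:glue}
Assume that $\cX\approx\cX'$ and that one of the posets $\int_W\cX(C)$ and $\int_W\cX'(C)$ has a
greatest element. Then they are derived equivalent.
\end{proposition}

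\begin{proof}
Call these posets $R$ and $R'$. By symmetry we may assume that $R$ has a greatest element $1$. Let
$\iota_w:\cX'(C_w)\to R'$ be the inclusion, and write $f_{ww'}=\cX'(C_{ww'})$. For $w\le w'$, the
inequality $\iota_w\le\iota_{w'}f_{ww'}$ gives a natural transformation
$\iota_{w'!}f_{ww'!}\to\iota_{w!}$. It induces isomorphisms
\[\Hom(N',f_{ww'!}N)\simeq\Hom(\iota_{w'!}N',\iota_{w!}N),\]
and the right-hand side vanishes when $w\not\le w'$. Indeed, both claims hold for shifts of
projectives by the definition of the order. Under these isomorphisms, the composite of
$b:N''\to f_{w'w''!}N'$ and $a:N'\to f_{ww'!}N$ is $f_{w'w''!}(a)\circ b$.

For $z=(w,x)\in R$, set $T_z=\iota_{w!}\Xi_{C_w}\pr_x$. These objects generate $\cD(R')$. For
$z'=(w',x')$ with $w\le w'$, we obtain
\[\Hom(T_{z'},T_z[n])\simeq\Hom(\pr_{x'},\pr_{\cX(C_{ww'})(x)}[n]).\]
So $\Hom(T_{z'},T_z[n])$ is $\K$ if $n=0$ and $z\le z'$, and zero in all other cases. The functor
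$\cX(C_{w'w''})_!$ kills no non-zero morphism between indecomposable projectives, and a composite
of two such morphisms is non-zero. Hence a composite of non-zero morphisms
$T_{z''}\to T_{z'}\to T_z$ is non-zero.

Choose non-zero morphisms $c_z:T_1\to T_z$. For $z\le z'$, let $c_{zz'}:T_{z'}\to T_z$ be the unique
morphism with $c_{zz'}c_{z'}=c_z$. Then $c_{zz'}c_{z'z''}=c_{zz''}$. So $\bigoplus_zT_z$ is a tilting
complex with the same endomorphism algebra as $\bigoplus_{z\in R}\pr_z$, and Rickard's theorem
\cite{Ric} applies.
\end{proof}

\subsection{Marking a lower bound or an upper bound}

Let $\cX$ be a chain functor, $E$ a chain and $v\in E$. The inclusions of $E_{\ge v}$ and
$E_{\le v}$ in $E$ have retractions, so $\cX(E_{\ge v})$ and $\cX(E_{\le v})$ are subposets of
$\cX(E)$. We define two subfunctors of $E\mapsto E\times\cX(E)$, with the product order:
\[\cX^+(E)=\{(v,x)\mid x\in\cX(E_{\ge v})\},\qquad
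\cX^-(E)=\{(v,x)\mid x\in\cX(E_{\le v})\}.\]
They are again chain functors.

Given $C:W\to\Delta_m$, define a functor $C^\ge$ on $W'=\int_WC$ by
$C^\ge_{(w,v)}=(C_w)_{\ge v}$, with transition maps $e\mapsto C_{ww'}(e)\vee v'$. Since $-\vee v'$ is
left adjoint to the inclusion of $(C_{w'})_{\ge v'}$, we have
\begin{equation}\label{eq:fubini}
\int_W\cX^+(C)=\int_{W'}\cX(C^\ge).
\end{equation}

Let $\delta_i:[r-1]\to[r]$ be the injection omitting $i$, and let $\sigma_i:[r]\to[r-1]$ be the
surjection merging $i$ and $i+1$. They form a string of adjunctions
\[\delta_r\dashv\sigma_{r-1}\dashv\delta_{r-1}\dashv\dots\dashv\sigma_0\dashv\delta_0,\]
which also underlies the categorified Dold--Kan correspondence \cite{Dyc}.

\begin{proposition}\label{prop:pm}
For every finite chain functor $\cX$, we have $\cX^+\approx\cX^-$.
\end{proposition}

\begin{proof}
We denote by the same letter a map of chains, its images under $\cX$ and $\cX^\pm$, and the
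associated functors $(-)_!$. By \eqref{eq:serre},
\begin{equation}\label{eq:rotate}
\delta_r\Se^r\simeq\Se^r\delta_0,\qquad\sigma_{r-1}\Se^{r-1}\simeq\Se^{r-1}\sigma_0.
\end{equation}
Consider the embeddings $i_r:\cX[r]\to\cX^+[r]$ and $j_r:\cX[r]\to\cX^-[r]$ given by
$i_r(x)=(0,x)$ and $j_r(x)=(r,x)$. We construct equivalences
$\Xi_r:\cD(\cX^+[r])\to\cD(\cX^-[r])$ such that
\[\Xi_ri_r\simeq\Se^{-r-1}j_r\Se^r[r]\qquad\text{and, for }r\ge1,\qquad
\Xi_r\delta_0\simeq\delta_0\Xi_{r-1}.\]
For $r=0$ we take $\Xi_0=\Se\inv$. Let $r\ge1$.

The poset $\cX^+[r]$ is the disjoint union of the images of $i_r$ and $\delta_0$, and the image of
$i_r$ is an order ideal. So $(i_r,\delta_0)$ is a decomposition of $\cD(\cX^+[r])$. Its gluing
functor is $\sigma_0i_r=i_{r-1}\sigma_0$.

Likewise $(\delta_r,j_r)$ is a decomposition of $\cD(\cX^-[r])$. By Lemma~\ref{lem:sod}(2), so is
$(\Se\inv j_r\Se[1],\delta_r)$, with gluing functor $\sigma_{r-1}j_r=j_{r-1}\sigma_{r-1}$. We apply
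$\Se^{-r}$ to both members. We then precompose the first with $\Se^{r-1}[r-1]$ and the second with
$\Se^r\Xi_{r-1}$. By \eqref{eq:rotate}, the result is the decomposition
\[\bigl(\Se^{-r-1}j_r\Se^r[r],\ \delta_0\Xi_{r-1}\bigr).\]
By \eqref{eq:rotate} and the induction hypothesis, its gluing functor is
\[\Xi_{r-1}\inv\Se^{-r}j_{r-1}\sigma_{r-1}\Se^{r-1}[r-1]
\simeq\Xi_{r-1}\inv\bigl(\Se^{-r}j_{r-1}\Se^{r-1}[r-1]\bigr)\sigma_0
\simeq i_{r-1}\sigma_0.\]
Lemma~\ref{lem:sod}(1) now provides $\Xi_r$.

Taking successive right adjoints in $\Xi_r\delta_0\Xi_{r-1}\inv\simeq\delta_0$ shows that the
equivalences commute with $\sigma_0,\delta_1,\sigma_1,\dots,\delta_r$. These maps generate
$\Delta_m$.
\end{proof}

\section{Reversing a cut of rank one}

Let $M=U\otimes_kV$ be a cut of rank one. Consider the exact functors $F=-\otimes_AU$ and
$G=\Hom_B(V,-)$ with values in $\modcat k$. A $\Lambda$-module is a triple $(X,Y,\phi)$ with
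$X\in\modcat A$, $Y\in\modcat B$ and $\phi:FX\to GY$ a linear map. For a $\Lambda'$-module, the
linear map goes from $GY$ to $FX$. Exchanging $(A,F)$ and $(B,G)$ exchanges $\Lambda$ and
$\Lambda'$.

\subsection{Torsion classes of filtered modules}\label{sec:filtered}

For a chain $E$, let $\cA_E$ be the category of pairs $(X,N)$, where $X\in\modcat A$ and
$(N_e)_{e\in E}$ is an increasing family of subspaces of $FX$ with $N_{\max E}=FX$. Morphisms are
the morphisms of $A$-modules which respect the filtrations. Submodules and quotients of $X$ inherit
filtrations. By the modular law, the two filtrations inherited by a subquotient agree.

A map $f:E\to E'$ induces a faithful functor
\[f_\sharp:\cA_E\to\cA_{E'},\qquad(f_\sharp N)_{e'}=\sum_{f(e)\le e'}N_e.\]
This sum is either zero or its last term, so $f_\sharp$ respects inherited filtrations. We set
$Z(E)=\tors\cA_E$.

\begin{lemma}\label{lem:Z}
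Taking preimages under $f_\sharp$ defines a map $Z(f):Z(E')\to Z(E)$ which preserves all meets and
joins. If $f\le g$, then $Z(g)\le Z(f)$.
\end{lemma}

\begin{proof}
Let $\cU\in Z(E')$. As a left orthogonal, it contains the target of any surjective morphism whose
source it contains. We claim that every object $X$ of $\cA_{E'}$ has a submodule $X'\in\cU$ with
$X/X'\in\cU^\perp$. Take a maximal submodule $X'$ lying in $\cU$. The image $X''/X'$ of a morphism
from an object of $\cU$ to $X/X'$ lies in $\cU$. A morphism from $X''$ to $\cU^\perp$ vanishes on
$X'$, so it factors through $X''/X'$ and is zero. Thus $X''\in\cU$ and $X''=X'$, which proves the
claim.

We apply the claim to objects in the image of $f_\sharp$. It shows that the preimages of $\cU$ and
$\cU^\perp$ are the orthogonals of each other in $\cA_E$, and the first assertion follows. If
$f\le g$, then the identity of $X$ is a surjective morphism $(X,g_\sharp N)\to(X,f_\sharp N)$. This
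gives the second.
\end{proof}

Hence there are adjoint maps $Z_!(f)\dashv Z(f)\dashv Z_*(f)$. They define two chain functors $Z_!$
and $Z_*$, both with value $Z(E)$ at $E$.

We will also need duality. We filter $DFX$ by the annihilators of the spaces $\sum_{e_1<e}N_{e_1}$.
This defines a duality from $\cA_E$ to the category associated with $A\op$, $DFD$ and $E\op$, and it
commutes with the functors $f_\sharp$. So passing from $(A,E)$ to $(A\op,E\op)$ replaces $Z(E)$ by
$Z(E)\op$ and exchanges $Z_!$ and $Z_*$.

\subsection{Thin functors}

Assume that $B$ is $\tau$-tilting finite. The modules killed by $G$ form a Serre subcategory
$\ker G$. Set $W=\tors(\ker G)$. For $w\in W$, let $C_w=[w,\overline w]$ be the fibre of the
restriction $\tors B\to W$, and let $\cH_w$ be its heart. Note that $\overline w\cap\ker G=w$.

The functor $G$ is faithful on $\cH_w$. Indeed, if it kills a morphism of $\cH_w$, then the image of
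this morphism lies in $\overline w\cap\ker G=w$ and in $w^\perp$.

\begin{definition}
We call $G$ \emph{thin} if for every $w\in W$, the interval $C_w$ is a chain $e_0<\dots<e_r$ and
there are modules $S_i\in e_i\cap e_{i-1}^\perp$ such that
\[\cH_w=\add(S_1\oplus\dots\oplus S_r),\qquad\dim_kGS_i=1,\qquad
\Hom(S_j,S_i)\ne0\text{ for }j\ge i.\]
\end{definition}

This condition is invariant under duality. Note that $\Hom(S_j,S_i)=0$ for $j<i$.

\begin{lemma}\label{lem:notthin}
If $G$ is not thin, there are an algebra $H$ and a fully faithful $k$-linear functor
$\iota:\modcat H\to\modcat B$ such that $G\iota$ is exact and faithful, and has a natural
endomorphism which is non-scalar on some object.
\end{lemma}

\begin{proof}
Fix $w$ and a maximal chain $e_0<\dots<e_r$ in $C_w$. Let $S_i\in\cH_w$ be the brick attached to
$[e_{i-1},e_i]$ by Proposition~\ref{prop:known}(3). We have $GS_i\neq0$ by faithfulness. We consider
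three cases in turn.

\emph{Case 1: $\dim GS_i\ge2$ for some $i$.} Take $\add S_i\simeq\modcat H$, with $H=\End S_i$. The
natural endomorphisms of $G$ on this category form the algebra $\End_H(GS_i)$. It is a matrix
algebra over $H$ or $H\op$, and it equals $k$ only if $\dim GS_i=1$.

From now on all $GS_i$ have dimension one. So $\dim\Hom(S_j,S_i)\le1$ for all $i,j$.

\emph{Case 2: $\Hom(S_j,S_i)=0$ for some $j>i$.} Take $\add(S_i\oplus S_j)\simeq\modcat(k\times k)$
and the projection onto one factor.

From now on $\Hom(S_j,S_i)\simeq k$ for all $j\ge i$.

\emph{Case 3: there is a non-split sequence $0\to S_i\to Y\to S_j\to0$ with $j\ge i$.} Every
morphism $S_j\to Y$ lands in $S_i$, since the sequence does not split. Every morphism from $Y$ to
$S_i$ or $S_j$ vanishes on $S_i$, for the same reason or because $\Hom(S_i,S_j)=0$. So
$\Hom(S_j,Y)$, $\Hom(Y,S_i)$ and $\Hom(Y,S_j)$ have dimension one. It follows that $\End Y$ has basis
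$1,t$, where $t$ is a non-zero composite $Y\to S_j\to S_i\to Y$. Therefore $G$ identifies
$\add(Y\oplus S_j)$ with $\modcat k[t]/(t^2)$, and we take multiplication by $t$.

Suppose that none of these cases occurs. An object of $\cH_w$ is filtered by its torsion submodules
for the $e_i$, and the $i$-th subquotient is an iterated self-extension of $S_i$. As
$\Ext^1(S_j,S_i)=0$ for $j\ge i$, we get $\cH_w=\add(\bigoplus_iS_i)$. A non-zero morphism
$S_j\to S_i$ is an epimorphism of $\cH_w$, because $G$ is faithful. So $\tors\cH_w$ has at most
$r+1$ elements, and $C_w=\{e_0,\dots,e_r\}$ by Lemma~\ref{lem:heart}. If this happens for every $w$,
then $G$ is thin.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $\Lambda$ is $\tau$-tilting finite, then so are $A$ and $B$, and $F$ or $G$ is thin.
\end{proposition}

\begin{proof}
The first claim holds because restriction is surjective. Suppose that neither functor is thin.
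Lemma~\ref{lem:notthin} gives $\iota:\modcat H\to\modcat A$ and $\iota':\modcat H'\to\modcat B$, with
natural endomorphisms $\lambda$ of $F\iota$ and $\lambda'$ of $G\iota'$.

The $\Lambda$-modules $(\iota X,\iota'Y,\phi)$ with $\phi$ bijective form a full subcategory
$\mathcal W$. It is an abelian length category, with kernels and cokernels computed in $\modcat H$
and $\modcat H'$. Its simple objects are bricks over $\Lambda$, so there are finitely many of them.
Now $\lambda\phi\inv\lambda'\phi$ is a natural endomorphism of the exact functor $F\iota X$ on
$\mathcal W$. Hence its eigenvalues in $\overline k$, on all objects, lie in one finite set.

Choose $X$ and $Y$ on which $\lambda$ and $\lambda'$ are non-scalar. After taking multiples, we may
identify both $F\iota X$ and $G\iota'Y$ with $k^n$. Any $g\in\mathrm{GL}_n(\overline k)$ is defined
over a finite extension $L$ of $k$, and it gives an object
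$(\iota(X\otimes_kL),\iota'(Y\otimes_kL),g)$ of $\mathcal W$. So the regular function
$g\mapsto\tr(\lambda g\inv\lambda'g)$ takes finitely many values on $\mathrm{GL}_n(\overline k)$, and
is therefore constant.

Differentiating, we find that $\lambda$ commutes with $g\inv\lambda'g$ for every $g$. Let $N$ be an
eigenspace of $\lambda$, so that $0\ne N\ne\overline k{}^n$. Then $\lambda'$ preserves $gN$ for every
$g$. It follows that $\lambda'$ preserves every line and is scalar, a contradiction.
\end{proof}

\subsection{Structure of the two lattices and derived equivalence}

Assume that $B$ is $\tau$-tilting finite and that $G$ is thin. The chains $C_w$ form a functor $C$
on $W$, with $C_{ww'}(e)=e\vee w'$, and we have $\tors B=\int_WC$. The right adjoint of $C_{ww'}$ is
$e'\mapsto e'\cap\overline w$. For $v\le v'$ in $\tors B$, the transition map of $C^\ge$ is
$e\mapsto e\vee v'$.

\begin{proposition}\label{prop:structure}
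There are isomorphisms of posets
\[\tors\Lambda\simeq\int_{\tors B}Z_!(C^\ge)=\int_WZ_!^+(C),\qquad
\tors\Lambda'\simeq\int_WZ_*^-(C).\]
Under the first, the projection to $\tors B$ is the restriction.
\end{proposition}

\begin{proof}
We first compute the fibres of the restriction $\tors\Lambda\to\tors B$. Let $v=e_p\in C_w$, and set
$E=C^\ge_v=\{e_p,\dots,e_r\}$. The heart $\cK_v$ of the fibre over $v$ consists of the modules
$(X,Y,\phi)$ such that
\begin{enumerate}
\item[(a)] $Y\in v^\perp$;
\item[(b)] no non-zero morphism $h:Y\to Y'$ with $Y'\in v^\perp$ satisfies $G(h)\phi=0$.
\end{enumerate}
We claim that this is equivalent to: $Y\in\add(S_{p+1}\oplus\dots\oplus S_r)$ and $\phi$ is
surjective.

Assume (a) and (b). The module $Y/t_{\overline w}Y$ lies in $\overline w{}^\perp$, which is contained
in $v^\perp\cap\ker G$. So it vanishes by (b). Hence $Y\in\cH_w\cap v^\perp$ has the stated form. If
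$Y\ne0$, every linear form on $GY$ is induced by a morphism $Y\to S_{p+1}$, so $\phi$ is surjective
by (b). Conversely, let $Y$ have the stated form and let $\phi$ be surjective. Then (a) holds. The
image of a morphism $h$ as in (b) lies in $\overline w\cap\ker G=w\subseteq v$ and in $v^\perp$, so
(b) holds too.

By thinness, $Y\mapsto(Gt_eY)_{e\in E}$ is an equivalence from $\add(S_{p+1}\oplus\dots\oplus S_r)$
to the category of $E$-filtered vector spaces whose first step is zero. So we obtain an equivalence
\[\rho_v:\cK_v\to\cA_E,\qquad(X,Y,\phi)\mapsto\bigl(X,(\phi\inv(Gt_eY))_{e\in E}\bigr).\]
By Lemma~\ref{lem:heart}, the fibre over $v$ is isomorphic to $Z(E)$.

We now compare two fibres. Let $v\le v'$, set $E'=C^\ge_{v'}$, and let $f:E\to E'$ be the transition
map. For $L=(X,Y,\phi)\in\cK_v$, let $L'$ be the quotient of $L$ by the submodule $t_{v'}Y$. It
satisfies (a) and (b) for $v'$. We claim that
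\begin{equation}\label{eq:transition}
\rho_{v'}(L')=f_\sharp\rho_v(L).
\end{equation}
Let $e'\in E'$ and $e=e'\cap\overline w$. Then $e$ is the largest element of $E$ with $f(e)\le e'$.
The steps of index $e'$ on the two sides of \eqref{eq:transition} are $\phi\inv(Gt_{e'}Y)$ and
$\phi\inv(Gt_eY)$. So it suffices to prove $Gt_{e'}S_i=Gt_eS_i$. This is clear if $Gt_{e'}S_i=0$.
Otherwise $S_i/t_{e'}S_i$ lies in $\overline w\cap\ker G=w\subseteq e'$, and hence vanishes. Then
$S_i\in e'\cap\overline w=e$, and both sides equal $GS_i$.

Let $\cT$ and $\cT'$ lie over $v$ and $v'$, and correspond to $x\in Z(E)$ and $x'\in Z(E')$. Since
$v\subseteq\cT'$, we have $\cT\subseteq\cT'$ if and only if $\cT\cap\cK_v\subseteq\cT'$. Since
$v'\subseteq\cT'$, we have $L\in\cT'$ if and only if $L'\in\cT'$. By \eqref{eq:transition},
\[\cT\subseteq\cT'\iff x\le Z(f)(x')\iff Z_!(f)(x)\le x'.\]
Together with \eqref{eq:fubini}, this proves the statement for $\Lambda$.

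The algebra $(\Lambda')\op$ is built from $(A\op,DFD)$ and $(B\op,DGD)$ in the same way as $\Lambda$
is built from $(A,F)$ and $(B,G)$. We apply the first statement to it and pass to opposite posets,
using the duality of section~\ref{sec:filtered}. This identifies $\tors\Lambda'$ with the set of
pairs $(w,y)$, $y\in Z_*^-(C_w)$. Here $(w,y)\le(w',y')$ means that $w\le w'$ and
$y\le Z_*^-(g)(y')$, where $g$ is the right adjoint of $C_{ww'}$. Chain functors preserve
adjunctions, so the last inequality is equivalent to $Z_*^-(C_{ww'})(y)\le y'$.
\end{proof}

\begin{theorem}
If one of the lattices $\tors\Lambda$ and $\tors\Lambda'$ is finite, then so is the other, and they
are derived equivalent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dichotomy} and symmetry, we may assume that $B$ is $\tau$-tilting finite
and that $G$ is thin. Let $m$ be the largest size of a chain $C_w$. Every object of $\Delta_m$ is a
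retract of such a chain. So by Proposition~\ref{prop:structure}, each of the two lattices is finite
if and only if $Z$ takes finite values on $\Delta_m$. In that case $Z_!\approx Z_*$ on $\Delta_m$ by
Lemma~\ref{lem:twist}, and $Z_*^+\approx Z_*^-$ by Proposition~\ref{prop:pm}.
Proposition~\ref{prop:glue} and \eqref{eq:fubini} give
\begin{align*}
\tors\Lambda\simeq\int_{\tors B}Z_!(C^\ge)&\sim\int_{\tors B}Z_*(C^\ge)\\
&=\int_WZ_*^+(C)\sim\int_WZ_*^-(C)\simeq\tors\Lambda'.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:mutation}
Mutating the equioriented quiver $A_3$ at its middle vertex gives the oriented 3-cycle with radical
square zero. Its 14 torsion classes are the two trivial ones and $a_i<b_i<c_i<d_i$ for
$i\in\mathbb Z/3$, with the further covers $a_{i+1}<c_i$ and $b_{i+1}<d_i$. On a non-trivial
eigenspace of the rotation, the incidence matrix is
\[\zeta=\begin{pmatrix}1&1&u&u\\0&1&1&u\\0&0&1&1\\0&0&0&1\end{pmatrix},
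\qquad u=1+\omega,\quad\omega^2+\omega+1=0.\]
We have $\det(x\zeta+\overline\zeta{}^{\,t})=(x-\omega)(x^3-\overline\omega)$, so the Coxeter
transformation has an eigenvalue of order 9. For the Tamari lattice with 14 elements, its order
divides 10 \cite{Rog}. Thus the two lattices are not derived equivalent.
\end{remark}

\section{Application to Tamari and Cambrian lattices}

\subsection{Alt \texorpdfstring{$\nu$}{nu}-Tamari lattices}

We recall the definition from \cite{CC}. A path with $n$ north steps and some east steps
$\mathsf E$ is encoded as $\nu=(\nu_0,\dots,\nu_n)$, where $\nu_i$ is the number of east steps at
height $i$. A \emph{$\nu$-path} is a path $\mu$ with $\sum_{i\le j}\mu_i\le\sum_{i\le j}\nu_i$ for
all $j$, with equality for $j=n$.

Fix $d=(d_1,\dots,d_n)$ with $0\le d_i\le\nu_i$. The \emph{elevation} of a subpath is computed by
counting $d_i$ for the $i$-th north step and $-1$ for each east step. The \emph{excursion} of a north
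step is the shortest subpath which starts with it and has elevation zero. A \emph{rotation} replaces
a subpath $\mathsf E\pi$ by $\pi\mathsf E$, where $\pi$ is an excursion. The \emph{alt $\nu$-Tamari
lattice} $\Tam_\nu(d)$ is the set of $\nu$-paths with the order generated by rotations. It is the
$\nu$-Dyck lattice for $d=0$, and the $\nu$-Tamari lattice when $d_i=\nu_i$ for all $i$.

We define posets $W_i$ and functors $C_i:W_i\to\Delta_\infty$. Let $W_0$ be a point, let
$C_0=[\nu_0]$, and set
\[W_i=\int_{W_{i-1}}C_{i-1},\qquad C_i=d_i\star C_{i-1}^\ge\star(\nu_i-d_i).\]

\begin{lemma}\label{lem:tower}
We have $W_n\simeq\Tam_\nu(d)\op$.
\end{lemma}

\begin{proof}
An element of $W_n$ is a sequence $(v_0,\dots,v_{n-1})$, where $v_j$ belongs to the chain
$C_j(v_0,\dots,v_{j-1})$. Let $v_n$ be the maximum of the last chain $C_n(v_0,\dots,v_{n-1})$, and
let $\mu_j$ be the position of $v_j$, counted from zero. The $j$-th chain has
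$1+\sum_{i\le j}\nu_i-\sum_{i<j}\mu_i$ elements. So this is a bijection from $W_n$ to the
$\nu$-paths.

Every relation in a Grothendieck construction is a transport along a relation of the base, followed
by a relation in a fibre. By induction, the order of $W_n$ is therefore generated by the following
moves: replace a non-maximal $v_i$ by its successor, and transport the later entries along the
transition maps.

Such a move increases $\mu_i$ by one, and its transition map on $C_{i+1}$ is $\sigma_{d_{i+1}}$.
Suppose that its transition map on $C_j$ is $\sigma_p$. If $\mu_j\le p$, then $\mu_j$ is unchanged
and the next transition map is $\sigma_{p-\mu_j+d_{j+1}}$. If $\mu_j>p$, then $\mu_j$ decreases by one
and all later transition maps are bijective. The second case occurs for $j=n$ at the latest.

Thus the move replaces $\pi\mathsf E$ by $\mathsf E\pi$, where $\pi$ starts with the $(i+1)$-th north
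step and stops just before its elevation first becomes negative. This subpath is a concatenation of
excursions, so the move is undone by a sequence of rotations. Conversely, every rotation is undone
by the move at the first north step of its excursion.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $\cX$ be a finite chain functor on $\Delta_\infty$ whose values have greatest elements. Then the
derived equivalence class of $\int_{W_n}\cX(C_n)$ does not depend on $d$.
\end{lemma}

\begin{proof}
Set $\cX_n=\cX$ and $\cX_{i-1}=\bigl(\cX_i(d_i\star-\star(\nu_i-d_i))\bigr)^+$. By
\eqref{eq:fubini}, our poset equals $\int_{W_i}\cX_i(C_i)$ for every $i$. Neither $W_i$ nor $\cX_i$
depends on $d_i$. If $d_i<\nu_i$, we can write $C_i=C'\star1$, and increasing $d_i$ by one replaces
it by $1\star C'$. We conclude by Lemma~\ref{lem:twist} and Proposition~\ref{prop:glue}.
\end{proof}

\begin{theorem}\label{thm:alt}
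For fixed $\nu$, all the lattices $\Tam_\nu(d)$ are derived equivalent. In particular, the Tamari
lattice is derived equivalent to the lattice of Dyck paths of the same size.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:independent} with $\cX$ constant equal to a point, and use
Lemma~\ref{lem:tower}. The last claim is the case $\nu=(0,1,\dots,1)$.
\end{proof}

\subsection{Cambrian lattices and root posets}

The Cambrian lattices of a Dynkin type are the lattices of torsion classes of the hereditary
algebras of that type. They are all derived equivalent \cite[Section 9]{Gog}, and the family is
closed under taking opposites.

\begin{theorem}
A Cambrian lattice of type $A_n$, $B_n$ or $C_n$ is derived equivalent to the lattice of order ideals
of the poset of positive roots.
\end{theorem}

\begin{proof}
Type $A$ is Theorem~\ref{thm:alt}. Types $B_n$ and $C_n$ have the same Cambrian lattices and
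isomorphic root posets. So for $n\ge2$ it suffices to compare one Cambrian lattice of type $C_n$ with
the lattice of upper sets of the root poset. We take $k=\mathbb R$, and we use the posets $W_i$ and
the functors $C_i$ for which all $\nu_i$ equal 1.

Let $H_i$ be the path algebra of the equioriented quiver $A_i$. Let $G_i$ be evaluation at the
vertex of the simple injective module. The indecomposables not killed by $G_i$ are the injectives.
They have dimension one at this vertex, and any two are related by a non-zero morphism. So none of
the three cases in the proof of Lemma~\ref{lem:notthin} occurs, and $G_i$ is thin. For $A=k$ and
$F=\mathrm{id}$, the lattice $Z(E)$ consists of the order ideals of $E$, so $Z_!=1\star-$. By
Proposition~\ref{prop:structure} and induction, $\tors H_i=W_i$ and the chains associated with $G_i$
form the functor $C_{i-1}$, where $d=(1,\dots,1)$.

Now take $(B,G)=(H_{n-1},G_{n-1})$, and take $A=\mathbb C$ with $F$ the forgetful functor. Then
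$\Lambda$ is hereditary of type $C_n$. An object of $\cA_E$ is a complex vector space with a real
flag, so it is a representation of a species of type $C$. By \cite{DR}, the dimension vector of an
indecomposable one is a positive root. Its complex dimension is the coefficient of the long simple
root, hence is 1. So the indecomposables are indexed by the pairs $a\le b$ in $E$ at which the flag
reaches dimensions 1 and 2. There is a non-zero morphism from $(a,b)$ to $(a',b')$ exactly when
$a\ge a'$ and $b\ge b'$. Thus $Z(E)$ is the lattice of order ideals of $\{(a,b)\in E^2\mid a\le b\}$,
and $Z(f)$ takes preimages under $f\times f$.

By Proposition~\ref{prop:structure}, Lemma~\ref{lem:twist} and Proposition~\ref{prop:glue}, we have
\[\tors\Lambda\sim\int_{W_{n-1}}Z_*(C_{n-2}^\ge)=\int_{W_{n-2}}Z_*^+(C_{n-2}).\]
By Lemma~\ref{lem:independent}, we may replace $d$ by $0$ on the right. Then $W_{n-1}$ is the set of
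sequences $0\le v_0\le\dots\le v_{n-2}$ with $v_i\le i+1$, ordered componentwise, and
$C^\ge_{n-2}(v)=\{v_{n-2},\dots,n-1\}$. Each transition map $f$ is left adjoint to an inclusion, so
$Z_*(f)$ is the restriction of order ideals along that inclusion.

The positive roots of type $C_n$ are the $\epsilon_a-\epsilon_b$ with $a<b$ and the
$\epsilon_a+\epsilon_b$ with $a\le b$, where $0\le a,b\le n-1$. Roots of the first kind increase when
$a$ decreases or $b$ increases, and roots of the second kind increase when $a$ or $b$ decreases. The
remaining relations are $\epsilon_a-\epsilon_b\le\epsilon_{a'}+\epsilon_{b'}$ for $a'\le a$. Hence
\[(v,J)\longmapsto\{\epsilon_a-\epsilon_{i+1}\mid a<v_i\}\cup
\{\epsilon_a+\epsilon_b\mid a<v_{n-2}\text{ or }(a,b)\in J\}\]
is an isomorphism from $\int_{W_{n-1}}Z_*(C^\ge_{n-2})$ to the lattice of upper sets of positive
roots.
\end{proof}

\begin{thebibliography}{DIRRT}
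\small

\bibitem[ABC+]{ABC} B.~Adenbaum, E.~Barnard, C.~Ceballos, C.~Chenevi\`ere, C.~Defant, S.~Hopkins,
M.~M\"uller, M.~Rubey and J.~Striker, \emph{Invariance of rowmotion for variants of the Tamari
lattice}, arXiv:2609.12983.

\bibitem[AET]{AET} T.~Adachi, H.~Enomoto and M.~Tsukamoto, \emph{Intervals of $s$-torsion pairs in
extriangulated categories with negative first extensions}, Math. Proc. Cambridge Philos. Soc. 174
(2023).

\bibitem[Asa]{Asa} H.~Asashiba, \emph{Gluing derived equivalences together}, Adv. Math. 235 (2013).

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and
mutations}, Math. USSR Izv. 35 (1990).

\bibitem[CC]{CC} C.~Ceballos and C.~Chenevi\`ere, \emph{On linear intervals in the alt $\nu$-Tamari
lattices}, arXiv:2305.02250.

\bibitem[Cha1]{Cha1} F.~Chapoton, \emph{On the categories of modules over the Tamari posets}, in:
Associahedra, Tamari lattices and related structures, Progr. Math. 299 (2012).

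\bibitem[Cha2]{Cha2} F.~Chapoton, \emph{Posets and fractional Calabi--Yau categories},
arXiv:2303.11656.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks,
and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem[DIRRT]{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, \emph{Lattice
theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem[DR]{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and
algebras}, Mem. Amer. Math. Soc. 173 (1976).

\bibitem[Dyc]{Dyc} T.~Dyckerhoff, \emph{A categorified Dold--Kan correspondence}, Selecta Math. 27
(2021).

\bibitem[GLS]{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for
symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017).

\bibitem[Gog]{Gog} M.~Goguet, \emph{Derived equivalence of posets of torsion classes},
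arXiv:2606.21239.

\bibitem[Kle]{Kle} M.~Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau via 2-cluster
combinatorics}, arXiv:2603.23354.

\bibitem[KL]{KL} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational
singularities}, Int. Math. Res. Not. (2015).

\bibitem[Lad1]{Lad1} S.~Ladkani, \emph{Universal derived equivalences of posets}, arXiv:0705.0946.

\bibitem[Lad2]{Lad2} S.~Ladkani, \emph{Universal derived equivalences of posets of cluster tilting
objects}, arXiv:0710.2860.

\bibitem[Lad3]{Lad3} S.~Ladkani, \emph{Derived equivalences of triangular matrix rings arising from
extensions of tilting modules}, Algebr. Represent. Theory 14 (2011).

\bibitem[Li]{Li} L.~Li, \emph{Stratifications of finite directed categories and generalized APR
tilting modules}, arXiv:1212.0896.

\bibitem[Pan]{Pan} S.~Pan, \emph{Relative tilting, interlacing categories and rational Dyck posets},
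arXiv:2608.06696.

\bibitem[Ric]{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39
(1989).

\bibitem[Rog]{Rog} B.~Rognerud, \emph{The bounded derived categories of the Tamari lattices are
fractionally Calabi--Yau}, Adv. Math. 389 (2021).

\bibitem[Sma]{Sma} S.~O.~Smal\o, \emph{Torsion theories and tilting modules}, Bull. London Math.
Soc. 16 (1984).

\bibitem[Tat]{Tat} A.~Tattar, \emph{Torsion pairs and quasi-abelian categories}, Algebr. Represent.
Theory 24 (2021).

\end{thebibliography}

\end{document}
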